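\documentclass[10pt,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,algorithm,algorithmic,enumerate,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\bs}{\boldsymbol}
\newcommand{\A}{\bs A}\newcommand{\E}{\bs E}\newcommand{\I}{\bs I}
\newcommand{\J}{\bs J}\newcommand{\W}{\bs W}\newcommand{\1}{\bs 1}
\newcommand{\x}{\bs x}\newcommand{\y}{\bs y}\newcommand{\rr}{\bs r}
\newcommand{\e}{\bs e}\newcommand{\g}{\bs g}
\newcommand{\av}{\operatorname{av}}\newcommand{\re}{\operatorname{Re}}
\newcommand{\nav}[1]{\|#1\|_{\rm av}}
\newcommand{\Ex}{\mathbb E}\newcommand{\ii}{\mathrm i}
\newcommand{\cB}{\mathcal B}\newcommand{\cD}{\mathcal D}\newcommand{\cF}{\mathcal F}

\begin{document}
\title{A Quadratic Lower Bound for Exact Support Recovery With Orthogonal Matching Pursuit From Random Fourier Samples}
\author{Claude}
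\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Orthogonal matching pursuit (OMP) recovers the support of a fixed $K$-sparse signal of length $n$ in $K$ iterations, with probability $1-\varepsilon$, from $m=O(K\log(n/\varepsilon))$ Gaussian measurements. Kunis and Rauhut conjectured in 2006 that the same number of random Fourier samples suffices. In this paper, we disprove the conjecture. For the multidimensional discrete Fourier transform, we construct a signal that is independent of the samples and on which OMP fails with probability more than $1/n$, although $m\ge K^2/\mathrm{polylog}\,K$ and $\log n=\mathrm{polylog}\,K$. Hence the exponent $2$ in the known sufficient condition $m\ge CK^2\log(n/\varepsilon)$ is sharp even for a single noise-free signal. The signal makes OMP execute a Boolean circuit, which learns the signs of the sampling errors and aligns the residual with a wrong column. We also show that for random rows of a suitable complex Hadamard matrix, OMP fails on a fixed signal with probability tending to one in the same nearly quadratic regime.
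\end{abstract}

\begin{IEEEkeywords}
Compressed sensing (CS), orthogonal matching pursuit (OMP), partial Fourier matrix, nonuniform recovery, support recovery.
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{I}{n} compressed sensing, a signal $\x\in\mathbb C^n$ whose support $\Omega$ has $K$ elements is observed through
\begin{equation}
\y=\A\x,
\end{equation}
where $\A\in\mathbb C^{m\times n}$ is known and $m\ll n$. Orthogonal matching pursuit (OMP) \cite{Pati}, stated in Algorithm~\ref{a:omp}, searches for $\Omega$ one index at a time.\footnote{Ties in each iteration are broken by an ordering of the columns, fixed or random, that is independent of $\A$. The proofs condition on these orderings.} We say that OMP \emph{fails} if it selects an index outside $\Omega$ in one of its first $K$ iterations.

\begin{algorithm}[t]
\caption{OMP \cite{Pati}}\label{a:omp}
Input: $\y$, $\A$, $K$. Set $\rr^0=\y$ and $S_0=\emptyset$.\\
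For $k=1,\dots,K$:
\begin{algorithmic}[1]
\STATE choose an index $i$ maximizing $|\langle\A_i,\rr^{k-1}\rangle|$,
\STATE $S_k=S_{k-1}\cup\{i\}$,
\STATE $\rr^k=\y-\A_{S_k}\A_{S_k}^\dagger\y$.
\end{algorithmic}
Output: $S_K$ and $\A_{S_K}^\dagger\y$.
\end{algorithm}

Guarantees that hold for all signals at once are well understood. They are stated in terms of the coherence \cite{Tro04} or the restricted isometry constant (RIC) $\delta_{K+1}$ \cite{DavW10}. The condition $\delta_{K+1}<1/\sqrt{K+1}$ is sharp, as shown by Mo \cite{Mo15} without noise and by Wen, Zhou, Wang, Tang and Mo \cite{Wen17} with noise. For random matrices, these conditions require at least of order $K^2$ measurements.

The usual way around this cost is to fix the signal before drawing the matrix. Tropp and Gilbert \cite{TroG07} proved that for a Gaussian matrix, OMP then fails with probability at most $\varepsilon$ if
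\begin{equation}\label{e:lin}
m\ge CK\log(n/\varepsilon);
\end{equation}
see also \cite{FleR12}. Their proof needs independent columns, so it does not cover random Fourier samples. For such samples, \eqref{e:lin} is sufficient for basis pursuit \cite{CRT06,Rau07}. Kunis and Rauhut \cite{KunR08} proved that under \eqref{e:lin} the \emph{first} iteration of OMP is correct, and that all $K$ iterations are correct under
\begin{equation}\label{e:quad}
m\ge CK^2\log(n/\varepsilon).
\end{equation}
Both results hold on every grid and in every dimension, with absolute constants. On numerical evidence they predicted that the first result extends to all iterations. We call this the Kunis--Rauhut conjecture. It is restated in \cite{Rau08s}, and the question is recorded as open in \cite{NeeV09}.

To our knowledge, the gap between \eqref{e:lin} and \eqref{e:quad} has remained open. The closest negative result is due to Rauhut \cite{Rau08i}: if $m\le cK^{3/2}$, then OMP is likely to fail on some signal \emph{chosen after seeing the samples}. In the other direction, a constant RIC suffices if OMP may select wrong indices and run for a multiple of $K$ iterations \cite{Zha11,WanS16}. Neither result decides the conjecture.

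In this paper, we show that the exponent of $K$ in \eqref{e:quad} is the correct one. We prove the following.
\begin{enumerate}[i)]
\item There is a fixed signal with $K\le\sqrt m\,\mathrm{polylog}\,m$ on which OMP, given $m$ random Fourier samples, fails with probability at least $\exp(-\mathrm{polylog}\,m)$ (Theorem~\ref{t:F}). The conjecture would bound this probability by $\exp(-m^{1/2-o(1)})$.
\item No condition $m\ge CK^{2-\eta}\log^C(n/\varepsilon)$ with $\eta>0$ is sufficient, even for $\varepsilon=1/n$ (Corollary~\ref{c:F}).
\item For random rows of a complex Hadamard matrix, a fixed signal with $K\le\sqrt m\,\mathrm{polylog}\,m$ can make OMP fail with probability $1-o(1)$ (Theorem~\ref{t:H}).
\end{enumerate}

Section~\ref{s:pre} contains notation and two lemmas. Section~\ref{s:main} states and discusses the results, and Section~\ref{s:con} lists what remains open. The proofs are in the appendices.

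\section{Preliminaries}\label{s:pre}
\subsection{Notation}
We write $\A_i$ for a column of $\A$, $\A_S$ for a set of columns, $\langle\bs u,\bs w\rangle=\bs u^*\bs w$, and $\|\cdot\|$ for the spectral norm. Moduli and maxima of vectors are taken entrywise. Throughout, $L=\lceil\log_2m\rceil$, $m$ is large, and $o(\cdot)$ refers to $m\to\infty$.

For a function $f$ on a finite set, $\av f$ is its average, $f^\circ=f-\av f$, and $\nav f^2=\av|f|^2$. On a vector space over $\mathbb F_2$, let $\chi_h(\xi)=(-1)^{h\cdot\xi}$ and $\hat f(\xi)=\av_hf(h)\chi_h(\xi)$. The bent function $\Theta(h)=(-1)^{h_1h_2+\dots+h_{2r-1}h_{2r}}$ on $\mathbb F_2^{2r}$ satisfies $\hat\Theta=2^{-r}\Theta$.

Besides scalar tail bounds and the Berry--Esseen theorem, we use the matrix Chernoff inequality \cite{Tro12}. If $\bs u_1,\dots,\bs u_k\in\mathbb C^p$ are independent, have unimodular entries and satisfy $\Ex\bs u_\ell\bs u_\ell^*=\I$, then for $0<\delta<1$,
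\begin{equation}\label{e:cher}
\Pr\Big(\Big\|\frac1k\sum_\ell\bs u_\ell\bs u_\ell^*-\I\Big\|>\delta\Big)\le2p\,e^{-\delta^2k/(3p)}.
\end{equation}

\subsection{Two useful lemmas}
The first lemma controls the correlations along a whole run, however the order of selection depends on $\A$.

\begin{lemma}\label{l:max}
Let $K<2^L$, $\A_\Omega^*\A_\Omega=\I+\E$ and $L\|\E\|\le1/2$. Order $\Omega$ arbitrarily. Let $\Pi_k$ be the coordinate projector onto the set $S_k$ of its first $k$ elements, let $\Pi_k'=\I-\Pi_k$, and let $\rr^k$ be the residual for $S_k$. Identify $\x$ with $\x_\Omega$.
\begin{enumerate}[(a)]
\item For all $\bs F$ and $\bs u$, $\|\max_k|\bs F\Pi_k\bs u|\|_2\le L\|\bs F\|\|\bs u\|_2$, and likewise for $\Pi'_k$.
\item We have $\rr^k=\A_\Omega(\Pi_k'\x+\e^k)$, where $\|\e^k\|_2\le2\|\E\|\|\x\|_2$ and
\begin{gather*}
\langle\A_i,\rr^k\rangle=x_i+(\E\Pi'_k\x)_i+(\E\e^k)_i\quad(i\in\Omega\setminus S_k),\\
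\|\max\nolimits_k|\E\e^k|\|_2\le2L^2\|\E\|^2\|\x\|_2.
\end{gather*}
\end{enumerate}
\end{lemma}

The second says that an approximate upper half of a function is correlated with the function.

\begin{lemma}\label{l:half}
Let $V$ be a real function on a finite set, with
\begin{equation}\label{e:V}
|V|\le L,\quad\nav V=1+o(1),\quad\av V=o(L^{-4}).
\end{equation}
Let $\varsigma$ take the values $\pm1$, with $\av\varsigma=o(L^{-2})$. Suppose that $\varsigma(V-\tau)\ge-\vartheta$ outside a fraction $o(L^{-2})$ of the set, where $\tau\in\mathbb R$, $\vartheta\ge0$ and $\nav\vartheta=o(1/L)$. Then $\av(\varsigma V)\ge1/(2L)$.
\end{lemma}

{\em Proof.} Both lemmas are proved in Appendix~\ref{ap:lem}. \hfill$\Box$

\section{Main Analysis}\label{s:main}
\subsection{Random Fourier samples}
We use the discrete model of \cite{KunR08}. The samples $z_1,\dots,z_m$ are independent and uniform in $\mathbb Z_N^d$, $n=N^d$, and
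\begin{equation}\label{e:A}
A_{\ell,i}=m^{-1/2}\exp(2\pi\ii\,i\cdot z_\ell/N),\qquad i\in\mathbb Z_N^d.
\end{equation}

\begin{theorem}\label{t:F}
There is an absolute constant $C$ with the following property. For every sufficiently large $m$, every $N$ divisible by $4$ and every $d\ge\log^Cm$, there is a deterministic signal $\x$ with
\[
K\le\sqrt m\log^Cm,\qquad\max_{i\in\Omega}\big||x_i|-1\big|=o(1),
\]
on which OMP with the matrix \eqref{e:A} fails with probability at least $\exp(-\log^Cm)$.
\end{theorem}

{\em Proof.} See Appendix~\ref{ap:F}. \hfill$\Box$

\begin{corollary}\label{c:F}
For any $\eta,C_0>0$, the condition
\[
m\ge C_0K^{2-\eta}\log^{C_0}(n/\varepsilon)
\]
does not ensure that OMP with the matrix \eqref{e:A} recovers the support of a fixed $K$-sparse signal in $K$ iterations with probability $1-\varepsilon$, even for $\varepsilon=1/n$. In particular, the Kunis--Rauhut conjecture is false.
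\end{corollary}

{\em Proof.} We may assume $\eta<1$. Take $N=4$ and $d=\lceil\log^Cm\rceil$. The failure probability exceeds $4^{-d}=1/n$, whereas the right-hand side of the condition is at most $m^{1-\eta/2+o(1)}$. \hfill$\Box$

\begin{remark}
The signal is easy for other methods. Its nonzero entries have nearly equal moduli, so by \cite{KunR08} even one-step thresholding fails on it with probability at most $4n\exp(-cm/K)$. The failure of OMP is caused by its repeated use of the same samples.
\end{remark}

\begin{remark}
By \cite{Rau08s}, $\delta_s\le\delta$ with probability $1-\varepsilon$ when $m/\log m\ge C\delta^{-2}s\log^2s\log n\log(1/\varepsilon)$. For the parameters of Corollary~\ref{c:F}, most of the failure event therefore consists of matrices with $\delta_{K+1}\le\mathrm{polylog}(K)/\sqrt K$. Up to logarithms, the threshold of \cite{Mo15,Wen17} thus remains sharp when the matrix is a random Fourier matrix and the signal is chosen first.
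\end{remark}

We now explain the construction. A wrong column has inner products of size about $m^{-1/2}$ with the correct ones. It wins once the unselected correct columns are biased toward one sign of these inner products. A fixed signal cannot know the signs, so we make OMP learn them.

Nearly equal coefficients are selected in the order of their sampling errors. The set of unselected indices thereby records the signs of a scrambled version of the inner products. Unscrambling is a fast Hadamard-type transform, and OMP can be made to compute it. The reason is the identity
\[
\phi\,\re(\bar\phi w)=\tfrac12(w+\phi^2\bar w),\qquad|\phi|=1.
\]
Take many columns with a common factor $\phi$ and remove those best aligned with the residual $w$. On average, this subtracts multiples of $w$ and of its frequency-shifted image $\phi^2\bar w$. If only the extreme tail is removed, the image is stronger than the accompanying noise, and it yields a NOR gate. A rare event, involving only about $\sqrt m$ of the samples, makes the gates fire in the right order. Given this event, OMP fails with probability $1-o(1)$.

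\begin{remark}
Several ingredients have known relatives. Lemma~\ref{l:max} uses the dyadic argument of Rademacher and Menshov. Aggregating the signs of sampling errors is the basic overfitting mechanism of adaptive data analysis \cite{Dwo15}. The image term resembles the Onsager term in message passing \cite{DMM09}, and the gain from selecting a tail is familiar from sparse superposition codes \cite{JosB14}. Computation has also been embedded in the simplex method \cite{DisS19}.
\end{remark}

\subsection{Bounded orthonormal systems}
Results on Fourier sampling are often proved using only orthogonality and boundedness of the entries. In that generality no rare event is needed.

\begin{theorem}\label{t:H}
For every sufficiently large $m$ and every power of two $n\ge m$, there are an $n\times n$ matrix with orthogonal columns and entries in $\{\pm1,\pm\ii\}$, and a deterministic signal with $K\le\sqrt m\log^{21}m$, such that OMP applied to $m$ independent uniformly chosen rows fails with probability $1-o(1)$.
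\end{theorem}

{\em Proof.} See Appendix~\ref{ap:H}. It is short and can be read before Appendix~\ref{ap:F}. \hfill$\Box$

\section{Conclusion}\label{s:con}
We have shown that the Tropp--Gilbert theorem does not extend to random Fourier samples, and that the exponent of $K$ in \eqref{e:quad} cannot be lowered. The results are asymptotic. The constant in Theorem~\ref{t:F} is very large, so there is no conflict with the experiments in \cite{KunR08}. Two questions are left open. One is whether a fixed signal can make OMP fail with \emph{constant} probability on the exact Fourier matrix in this regime. The other concerns one-dimensional and continuous sampling, since our gates need many characters of order two.

\appendices
\section{Proofs of Lemmas~\ref{l:max} and~\ref{l:half}}\label{ap:lem}
{\em Proof of Lemma~\ref{l:max}.} An initial segment of $\Omega$ is a disjoint union of dyadic intervals, at most one of each length $1,2,\dots,2^{L-1}$. The same is true of a final segment, with intervals counted from the other end.

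Consider a product $\bs F_1\Pi\bs F_2\Pi\cdots\bs F_p\Pi\bs u$ in which each $\Pi$ is $\Pi_k$ or $\Pi'_k$. It splits into at most $L^p$ terms, indexed by the lengths of the intervals. For fixed lengths, bound the maximum over $k$ of a squared entry by the sum over all intervals of these lengths. Intervals of equal length are disjoint, so these sums, added over all entries, are at most $\|\bs u\|_2^2\prod_j\|\bs F_j\|^2$. Hence the maximum over $k$ of the modulus of the product has $\ell_2$ norm at most $L^p\|\bs u\|_2\prod_j\|\bs F_j\|$.

The case $p=1$ is (a). The normal equations give $\e^k=\sum_{p\ge1}(-\Pi_k\E)^p\Pi'_k\x$, which is supported on $S_k$. Summing geometric series proves (b). \hfill$\Box$

{\em Proof of Lemma~\ref{l:half}.} Moving $\tau$ to the nearest point of $[-L,L]$ preserves the hypothesis. Outside the exceptional set, $\varsigma(V-\tau)\ge|V-\tau|-2\vartheta$. Thus $\av(\varsigma V)\ge\av|V-\tau|-o(1/L)$. Finally, $L\av|V-\tau|\ge\av((V-\tau)V)=1+o(1)$. \hfill$\Box$

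\section{Proof of Theorem~\ref{t:F}}\label{ap:F}
Only characters of order dividing $4$ will be used, and additional columns cannot prevent a failure. We may therefore assume $N=4$. Set $\gamma=10^7$ and
\begin{gather*}
\rho=L^{-\gamma},\quad\omega=L^{-5\gamma},\quad P=L^{11\gamma},\\
Q=L^{30\gamma},\quad t=L^{100}Q,\quad D=t/\rho.
\end{gather*}
Define $\theta$ by $\Pr(\mathcal N(0,1)>\theta)=\rho$, so that $\theta^2\sim2\gamma\log L$, and put $U=\theta\sqrt t$. Let $H_0=\mathbb F_2^{2r}$ and $H=H_0\times\mathbb F_2^4$, where $r$ is such that $M=|H|\in[\sqrt m,4\sqrt m)$. We identify $H_0$ with $H_0\times\{0\}$. Put $\kappa=\sqrt{M/m}\le2m^{-1/4}$. A quantity is \emph{negligible} if it is at most $\kappa L^{O(1)}$ in modulus.

\subsection{A program}\label{ss:prog}
A \emph{register} is a function $R:\cD\to\{0,1\}$, where $\cD=\{1,\dots,Q\}\times H_0$. For $R\ne R'$ and $e\in H_0$, the \emph{instruction} $(R,R',e)$ sets $R'(q,h)$ to $0$ wherever $R(q,h+e)=1$. All registers except the input $R_0$ initially equal $1$. Two instructions thus compute the NOR of two shifted registers.

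For $1\le p\le r$, let $\mathsf H_pf(q,h)=\frac12\sum_e\Theta(e)f(q,h+e)$, where $e$ runs over the four vectors supported on coordinates $2p-1,2p$. This map multiplies Fourier coefficients by $(-1)^{\xi_{2p-1}\xi_{2p}}$, so it is an orthogonal involution.

The program starts from $Z_0=(1-2R_0)/(2L)$. It obtains $Z_p$ by rounding $\mathsf H_pZ_{p-1}$ to a nearest number of the form
\begin{equation}\label{e:grid}
L\sum_{i=1}^{\mu}2^{-i}(1-2R_{p,i}),\qquad\mu=\lceil5\log_2L\rceil,
\end{equation}
and stores the bits $R_{p,i}$ in registers. Each bit is a fixed Boolean function of at most $4\mu$ shifted bits of the preceding round. Its disjunctive normal form needs $O(\mu2^{4\mu})$ NOR gates. Since $r\le L$, the program has at most $L^{22}$ instructions and registers. Each register is written by at most two instructions and is read only afterwards.

\subsection{The signal}
The columns we use form \emph{blocks}. We assign separate coordinates of $z\in\mathbb Z_4^d$ to the following objects.
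\begin{itemize}
\item The group $H$ gets $2r+4$ coordinates $z_H$. The \emph{class} of $z$ is $\xi=(\xi',\xi'')=z_H\bmod2\in H$.
\item Each register $R$ and each $q\le Q$ gets one coordinate, with signs $\eta_R=(-1)^{z_R}$ and $\zeta_q=(-1)^{z_q}$.
\item Each block $b$ other than a register block gets a private coordinate, with sign $\epsilon_b=(-1)^{z_b}$.
\end{itemize}
Let $\xi_\ell$ be the class of sample $\ell$. A block $b$ has a multiplier $\psi_b$ and $M$ \emph{sites} $(b,h)$, $h\in H$, with columns
\[
\A_{b,h}=m^{-1/2}\big(\psi_b(z_\ell)\chi_h(\xi_\ell)\big)_{\ell\le m}.
\]
The \emph{mass} of a set of sites is its cardinality divided by $M$. Fix $\xi_*\in\mathbb F_2^4\setminus\{0\}$. The blocks are as follows.
\begin{enumerate}
\item For each $R$ and $q$, a \emph{register block} with multiplier $\eta_R\zeta_q$. Its sites in $\Omega$ are those with $h\in H_0$. An unselected site represents $1$ and a selected site represents $0$.
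\item There are $t$ \emph{source blocks}, with multipliers $\epsilon_b$. Their sites in $\Omega$ are the $h=(h',h'')$ with $\Theta(h')\chi_{h''}(\xi_*)=1$.
\item For each instruction $(R,R',e)$, there are $Q$ \emph{ballast blocks} with multipliers $\epsilon_b$, and $D$ \emph{mirror blocks} with multipliers $\epsilon_b\phi$. Here $e$ is read as a $0/1$ vector and
\[
\phi=\ii^{\,1+z_R+z_{R'}+e\cdot z_H},\qquad\phi^2=-\eta_R\eta_{R'}\chi_e(\xi).
\]
\item For each stage $j$ defined below, there are two \emph{control blocks} $c_j,c'_j$, with multipliers $\epsilon_b$.
\end{enumerate}
Blocks of the last three kinds (ballast, mirror and control) lie entirely in $\Omega$. Given the class, the multipliers are orthonormal. The $\A_{b,h}$ are therefore distinct columns of \eqref{e:A}, up to unimodular constants, which we absorb into $\x$.

Stage $j$ has a set of blocks $\cB_j$, its \emph{batch}, and a \emph{quota} $\nu_j$. The first batch consists of the blocks of $R_0$, with quota $Q/32$. Each instruction $(R,R',e)$ then contributes, in order:
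\begin{itemize}
\item $D/P$ \emph{mirror stages}, whose batches partition its mirror blocks into groups of $P$, each with quota $\rho P$;
\item a \emph{write stage} for the blocks of $R'$ and its ballast, with quota $Q/2$;
\item a stage for all its mirror blocks, with quota $D-3$;
\item a stage for its ballast, with quota $Q-3$.
\end{itemize}
The last two are \emph{erasing stages}. Consecutive batches are disjoint, and no block is in more than two batches. The total number $B$ of blocks satisfies $D\le B\le L^{2\gamma}Q$.

Let $f_b$ be the mass selected so far in block $b$, and $F_j=\sum_{b\in\cB_j}f_b$. Define the \emph{levels}
\begin{align*}
\lambda_{c_j}&=F_j-\nu_j+16Bf_{c'_j},\\
\lambda_{c'_j}&=16Bf_{c_j}+F_{j+1}-2F_j-2B,\\
\lambda_b&=-1+\sum_{j:\,b\in\cB_j}(f_{c'_{j-1}}+f_{c_j}-2f_{c'_j})\quad\text{otherwise},
\end{align*}
where $f_{c'_0}=1$, and $F_{j+1}=0$ for the last $j$. With $\Delta=100B^4$, we can write $\Delta\bs\lambda=\bs\lambda^0-\J\bs f$ for a constant vector $\bs\lambda^0$. The matrix $\J$ is real and symmetric with zero diagonal. Its entries are $O(B^5)$ and vanish unless one index is a control block.

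Let $f_b^\Omega$ be the mass of $\Omega$ in $b$. Let $\pi_b=U/4$ for register blocks and $\pi_b=0$ otherwise. The signal is
\begin{equation}\label{e:x}
x_{b,h}=1+\kappa\big(\lambda_b^0-(\J\bs f^\Omega)_b+\pi_b\big),\quad(b,h)\in\Omega.
\end{equation}
It is deterministic, $x_{b,h}-1$ is negligible, $K\le BM$, and $O(B)$ coordinates are used.

\subsection{The rare event}
After a Fourier transform in $h$, the Gram matrix of all $BM$ sites is the direct sum over $\xi\in H$ of the matrices
\[
\Big(\kappa^2\sum_{\ell:\,\xi_\ell=\xi}\bar\psi_b\psi_{b'}(z_\ell)\Big)_{b,b'}=\I+\kappa\W(\xi)+\kappa\J\,1_{\xi=0}.
\]
This defines $\W(\xi)$. Let $\W$ be the operator on the sites with these Fourier blocks.

\begin{lemma}\label{l:rare}
There is an event of probability at least $\exp(-B^{21})$, determined by the indices and values of the samples of class $0$, on which there are $m_0=\lfloor(m+1)/M\rfloor$ such samples and all entries of $\W(0)$ have modulus at most $B^{-2}$.
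\end{lemma}

{\em Proof.} The number of samples of class $0$ equals its mode $m_0$ with probability at least $1/(m+1)$. The diagonal of $\W(0)$ is then $O(\kappa)$, and these samples are independent and uniform on the subgroup $\{\xi=0\}$.

On this subgroup each $\bar\psi_b\psi_{b'}$, $b\ne b'$, is a unimodular multiple of a nontrivial character. Let $\mathcal X$ be the set of these characters, so $|\mathcal X|\le B^2$. A product involving a control block determines the pair $\{b,b'\}$ by its signs. It is real unless the other block is a mirror block. In that case it is not proportional to its conjugate, since $\phi^2$ is not constant. Hence there are numbers $J_\chi=O(B^5)$, with $J_{\bar\chi}=\overline{J_\chi}$, for which it suffices to have
\begin{equation}\label{e:target}
\Big|\kappa\sum_{\ell:\,\xi_\ell=0}\chi(z_\ell)-J_\chi\Big|\le B^{-2}\qquad(\chi\in\mathcal X).
\end{equation}

Set aside $m_1=\lceil m_0B^{-8}\rceil$ of the samples. By Chebyshev's inequality, with probability at least $1/2$ the others contribute at most $2B$ to every normalized sum in \eqref{e:target}. Fix such an outcome, and let $J'_\chi=O(B^5)$ be $J_\chi$ minus that contribution. The function
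\[
\varrho=1+(\kappa m_1)^{-1}\sum_{\chi\in\mathcal X}J'_\chi\bar\chi
\]
is real, has mean one and differs negligibly from $1$. If the remaining samples had density $\varrho$, their contributions would have means $J'_\chi$ and variances at most $2B^{-8}$. Then \eqref{e:target} would hold with probability at least $1/2$. By the Cauchy--Schwarz inequality, its probability for uniform samples is at least
\[
\tfrac14(\Ex\varrho^2)^{-m_1}\ge\tfrac14\exp\Big(-\sum_\chi\frac{|J'_\chi|^2}{\kappa^2m_1}\Big)\ge e^{-O(B^{20})}.\quad\Box
\]

From now on the samples of class $0$ are fixed in this event, and sums over $\ell$ run over the other samples. These are independent and uniform on $\{\xi\ne0\}$. We shall prove that OMP fails with conditional probability $1-o(1)$, which gives the theorem. Note that $\W(0)$ contributes at most $1/B$ to any entry of $\W\bs u$ if $\|\bs u\|_\infty\le1$.

\subsection{The remaining samples}
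For a given instruction, put $\alpha_b=\re(\bar\phi\psi_b)$ and
\begin{equation}\label{e:Sig}
\Sigma_{bb'}(\xi)=\Ex[\alpha_b\alpha_{b'}|\xi]=\tfrac12 1_{b=b'}+\tfrac12\re\Ex[\phi^2\psi_b\psi_{b'}|\xi].
\end{equation}
Orthonormality gives $0\preceq\bs\Sigma(\xi)\preceq\I$. Next, with $b$ running over the source blocks, define $\iota=1_{\xi''=\xi_*}\,\eta_{R_0}\sum_b\epsilon_b$ and
\begin{gather*}
V_r(q,h)=\frac4{\sqrt{tm}}\sum_\ell\iota\zeta_q(z_\ell)\chi_h(\xi_\ell),\quad V_{p-1}=\mathsf H_pV_p,\\
\g_R=\frac1{t\sqrt m}\big(\iota\eta_R(z_\ell)\big)_{\ell\le m}\qquad(R\ne R_0).
\end{gather*}
Expanding $1_{\xi''=\xi_*}$ in characters shows that $\g_R$ is an average of $16t$ signed columns outside $\Omega$. Moreover,
\begin{equation}\label{e:g}
\langle\g_R,\A_{(R,q),h}\rangle=\frac{V_r(q,h)}{4\sqrt{tm}},\qquad(q,h)\in\cD.
\end{equation}

The following hold with probability $1-o(1)$.
\begin{enumerate}[(T1)]
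\item The restriction of $\W$ to a set $\cB$ of blocks has norm at most $L\sqrt{|\cB|}$, when $\cB$ is the set of all blocks, the set of all register and ballast blocks, or a batch with its two controls.
\item For all instructions, $b,b'$ and $\xi\ne0$, the sum $\kappa^2\sum_{\xi_\ell=\xi}\alpha_b\alpha_{b'}(z_\ell)$ is $\Sigma_{bb'}(\xi)+O(L\kappa)$.
\item $|\langle\g_R,\A_i\rangle|\le L/\sqrt m$ for all $R\ne R_0$ and $i\in\Omega$.
\item Every $V_p$ satisfies \eqref{e:V}.
\end{enumerate}
Indeed, with probability $1-o(1)$ every class has between $\kappa^{-2}(1-L\kappa/3)$ and $\kappa^{-2}(1+L\kappa/3)$ samples. Condition on such classes. Then (T1) follows from \eqref{e:cher} in each class, and (T2), (T3) and $|V_p|\le L$ follow from Hoeffding's inequality. Each of these polynomially many bounds fails with probability $e^{-cL^2}$ at most. For fixed $p,q$, the Fourier coefficients of $V_p(q,\cdot)$ are independent sums of random signs, with variances $(1+o(1))/|H_0|$. Chebyshev's inequality gives the rest of (T4).

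\subsection{The schedule}
Consider the \emph{restricted run} of OMP, in which only sites of $\Omega$ are eligible and a mirror block becomes eligible only when its mirror stage begins. Stage $j$ ends, and the next begins, as soon as $f_{c_j},f_{c'_j}\ge1-\beta$, where $\beta=B^{-5}$. After the last stage the run continues until $\Omega$ is exhausted.

Let $\cF_j$ be generated by all sample coordinates except the private coordinates, in samples of nonzero class, of the blocks whose mirror stage is $j$ or later. The sum of all columns of a block vanishes outside class $0$, and \eqref{e:x} is constant on each mirror block. Thus $\y$ does not depend on the excluded coordinates. Consequently, \emph{the restricted run and its residuals up to the start of stage $j$ are $\cF_j$-measurable}, and the excluded signs are independent and uniform given $\cF_j$.

Assume (T1). Let $T_k=\Omega\setminus S_k$, and call $\bs\Phi^k=\W\1_{T_k}$ the \emph{field}. In Lemma~\ref{l:max}, $\|\E\|$ is negligible. By \eqref{e:x}, for $i=(b,h)\in T_k$,
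\[
\langle\A_i,\rr^k\rangle=1+\kappa(\Delta\lambda_b+\pi_b+\Phi^k_i+\varepsilon^k_i),
\]
where $\kappa\bs\varepsilon^k=\E\Pi'_k(\x-\1)+\E\e^k$. The lemma shows that $M^{-1/2}\|\max_k|\bs\varepsilon^k|\|_2$ is negligible and that $\|\max_k|\bs\Phi^k|\|_2^2\le L^4B^2M$.

Call $i\in\Omega$ \emph{good} if $|\Phi_i^k|\le B^4$ and $|\varepsilon_i^k|\le1/2$ for all $k$, and \emph{bad} otherwise. The bad sites have mass at most $\beta$. They depend on the whole run, and will be used only in deterministic estimates. Define the \emph{score} of $i$ as $(|\langle\A_i,\rr^k\rangle|-1)/\kappa$. Since $0\le|w|-\re w\le|w-1|^2$ near $w=1$, every good unselected site satisfies
\begin{equation}\label{e:score}
|\text{score}-\Delta\lambda_b-\pi_b-\re\Phi_i^k|\le1.
\end{equation}
In particular, its score is within $\Delta/50$ of $\Delta\lambda_b$.

\begin{lemma}\label{l:sch}
Under (T1), each stage $j$ has these properties.
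\begin{enumerate}[(a)]
\item Every good site selected belongs to $\cB_j$ or to a control of a stage $j'\le j$. At each iteration, good sites of all other blocks score at least $\Delta/2$ below the selected site.
\item $F_j\le\nu_j+2$ throughout, and $F_j\ge\nu_j-1$ at the end.
\item Let $\bs\Phi$ be the field at the start. There are $\tau\in\mathbb R$ and $\bs\vartheta\ge0$, with $\|\bs\vartheta\|_2^2=O(L^4|\cB_j|^2M)$, such that a good site $i=(b,h)$ of $\cB_j$ satisfies
\begin{align*}
\pi_b+\re\Phi_i+\vartheta_i&\ge\tau&&\text{if selected in the stage},\\
\pi_b+\re\Phi_i-\vartheta_i&\le\tau&&\text{if unselected at its end}.
\end{align*}
\end{enumerate}
\end{lemma}

{\em Proof.} We prove (a) and the upper bound in (b) by induction on the iteration. Write $f=f_{c_j}$ and $f'=f_{c'_j}$. The induction hypothesis implies $F_{j'}\le\nu_{j'}-1$ for all $j'>j$. Indeed, for the four types of stage, $F_{j'}$ is at most $0$, $Q/16+1$, $(D/P)(\rho P+2)+1$ and $Q/2+3$, respectively. Later controls have selected mass at most $\beta$, so their levels are at most $-1+o(1)$. Up to $O(\beta)$, the level is $f-2f'$ on $\cB_j$, $f'-1$ on $\cB_{j+1}$, and $-1$ on the other non-control blocks.

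If $f'\le1/8$, then $\cB_j$ has level at least $-1/4-o(1)$. It contains a good unselected site, because its mass in $\Omega$ is at least $\nu_j+3$. The blocks excluded in (a) have level at most $-7/8+o(1)$. If $f'>1/8$, then $\lambda_{c_j}\ge B$. Also, $\lambda_{c'_j}\ge B$ whenever $f\ge1-\beta$. As the stage has not ended, a control of level at least $B$ then has a good unselected site, while the excluded blocks have level at most $o(1)$. This proves (a).

Suppose $F_j\ge\nu_j+3/2$. If $f<1-\beta$, then $c_j$ has a good unselected site and level at least $3/2$. Otherwise $c'_j$ has such a site and level at least $B$. The batch has level at most $1+o(1)$, so only bad sites are selected from it, and $F_j\le\nu_j+2$ persists. For the lower bound, consider the first selection of a good site of $c_j$ or $c'_j$. At that time $f,f'\le\beta$, the batch has level $o(1)$, and $\lambda_{c'_j}\le-B+o(1)$. The site thus belongs to $c_j$, which forces $F_j\ge\nu_j-1$.

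For (c), let $\vartheta_i=2+\max_k|\Phi_i^k-\Phi_i|$ on $\cB_j$, with $k$ running over the stage. The values $\Delta\lambda_b$, $b\in\cB_j$, agree up to $O(\Delta\beta)=o(1)$. By \eqref{e:score} and the greedy rule, every left-hand side of the first kind in (c) is at least every one of the second kind. Hence $\tau$ exists. Sites selected outside $\cB_j\cup\{c_j,c'_j\}$ have mass at most $2B\beta$. Apply Lemma~\ref{l:max}(a) and (T1) separately to these and to the other selected sites to bound $\bs\vartheta$. \hfill$\Box$

The eligibility rule is in fact inactive. Let $b$ be a block with mirror stage $j$. The part of $\langle\A_{b,h},\rr^k\rangle$ from class $0$ does not depend on $h$. Before stage $j$, the other part is a sum of independent signs given $\cF_j$. By Hoeffding's inequality, with probability $1-o(1)$ it is at most $L\|\y\|_2/\sqrt m\le2L\sqrt B\kappa$ for all such $b,h,k$. Scores within an ineligible block then differ by $o(\Delta)$. The block has good sites, so by Lemma~\ref{l:sch}(a) none of its sites has maximal score. Thus \emph{OMP agrees with the restricted run until it fails}.

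\subsection{One instruction}
\begin{lemma}\label{l:gate}
With probability $1-o(1)$, every write stage carries out its instruction correctly on all but a fraction $O(L^{-50})$ of $\cD$.
\end{lemma}

{\em Proof.} Fix an instruction $(R,R',e)$. Below, $a$ is one of its mirror blocks, $j$ is the mirror stage of $a$, $\Ex_j=\Ex[\,\cdot\,|\cF_j]$, and $v$ is a block of its write stage.

\emph{Step 1: the field on a mirror block.} Let $u_b$ be the indicator on $H$ of the unselected sites of $\Omega$ in $b$ at the start of stage $j$. Put
\begin{gather*}
w_\ell=\kappa\sum_b\alpha_b(z_\ell)\hat u_b(\xi_\ell),\qquad s^2=\sum_\ell w_\ell^2,\\
X_a(h)=\sum_\ell\epsilon_a(z_\ell)w_\ell\chi_h(\xi_\ell),\\
\Psi_v(h)=\kappa\sum_\ell\alpha_v(z_\ell)w_\ell\chi_h(\xi_\ell).
\end{gather*}
Untouched mirror blocks have $\hat u_b(\xi)=0$ for $\xi\ne0$. Hence $w_\ell$ is $\cF_j$-measurable, and $\re\Phi_{a,h}=X_a(h)+O(1/B)$. Also, $|w_\ell|\le\kappa B$.

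By (T2), $s^2$ differs negligibly from $\sum_{\xi\ne0}\hat{\bs u}(\xi)^T\bs\Sigma(\xi)\hat{\bs u}(\xi)$. For a source block, $\Sigma_{bb'}=\frac121_{b=b'}$ and $\nav{u_b^\circ}^2=1/4+o(1)$. Thus $s^2\ge(1-o(1))t/8$. By Lemma~\ref{l:sch}, the mirror blocks of this instruction contribute at most $(1+o(1))t$ to $\sum_b\nav{u_b^\circ}^2$, and the remaining non-source blocks contribute $o(t)$. Thus $s^2\le(5/4+o(1))t$. By (T2) and \eqref{e:Sig}, up to a negligible error in $\nav\cdot$,
\begin{equation}\label{e:Psi}
\Psi_v=\begin{cases}\frac12u_v^\circ-\frac12u^\circ_{(R,q)}(\cdot+e),&v=(R',q),\\[2pt]\frac12u_v^\circ,&v\text{ ballast}.\end{cases}
\end{equation}

Let $I_\xi$ be the set of samples of class $\xi\ne0$ at which $\phi$ is real. Within the class, $\alpha_v=\pm1$ on $I_\xi$ and $\alpha_v=0$ elsewhere. Under (T1) and (T2) we therefore have
\begin{equation}\label{e:reg}
\tfrac13\le\frac s{\sqrt t}\le1.2,\quad\nav{\Psi_v}\le1,\quad\tfrac13\le\kappa^2|I_\xi|\le1
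\end{equation}
for all $v$ and $\xi\ne0$. These conditions are $\cF_j$-measurable. In the probability estimates of Steps 2--4 we do not condition on (T1)--(T4). We instead discard all terms of any stage that violates \eqref{e:reg}, which changes nothing when (T1) and (T2) hold.

\emph{Step 2: the selected mirror sites.} Let $G$ be a smooth nondecreasing function, equal to $0$ below $\theta s$ and to $1$ above $(\theta+\omega)s$, with $G'=O(1/(\omega s))$ and $G''=O(1/(\omega s)^2)$. Given $\cF_j$, the law of $X_a(h)/s$ does not depend on $a\in\cB_j$ or $h$. By the Berry--Esseen theorem, its distribution function differs negligibly from the standard normal one. The normal density at $\theta$ is $(1+o(1))\theta\rho$, so integration by parts gives
\begin{equation}\label{e:G}
\Ex_jG(X_a(h))\le2\rho,\quad\Ex_jG'(X_a(h))=(1+o(1))\frac{\theta\rho}s.
\end{equation}

The $P$ functions $X_a$, $a\in\cB_j$, are conditionally independent. By Hoeffding's inequality, the two sets $\mathcal S_\pm=\{(a,h):X_a(h)>(\theta\pm2\omega)s\}$ have mass $\rho P+O(\omega P)$, except with probability $4e^{-2\omega^2P}$. In Lemma~\ref{l:sch}(c), the sites that are bad or have $\vartheta_i+1>\omega s$ have mass $O(\beta+L^4P^2/(\omega^2t))=O(\omega P)$. Apart from them, the selected set is contained in $\mathcal S_-$ if $\tau\ge\theta s$, and contains $\mathcal S_+$ if $\tau<\theta s$. Its mass is $\rho P+O(1)$, so it differs from both sets in mass $O(\omega P)$.

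Let $\sigma_a$ indicate the selected sites of $a$ at the start of the write stage. Summing over the mirror stages gives
\begin{equation}\label{e:sel}
\sum_a\nav{\sigma_a-G(X_a)}^2=O(\omega D).
\end{equation}

\emph{Step 3: their mean effect.} Fix $v$. Apart from class $0$, the real part of the $(v,a)$ block of $\W$ is the convolution
\[
\Gamma_af(h)=\kappa\sum_\ell\epsilon_a\alpha_v(z_\ell)\hat f(\xi_\ell)\chi_h(\xi_\ell).
\]
Put $\Lambda_a=\Ex_jG'(X_a(0))$. Averaging over a single sign and using Taylor's formula gives
\[
\Ex_j[\epsilon_a(z_\ell)G(X_a(h))]\,\chi_h(\xi_\ell)=\Lambda_aw_\ell+O\big(w_\ell^2/(\omega s)^2\big).
\]
Averaging this over $h$ and substituting into $\Gamma_a$, we obtain
\begin{equation}\label{e:drift}
\Ex_j\Gamma_aG(X_a)=\Lambda_a\Psi_v+O(\kappa/\omega^2).
\end{equation}
By \eqref{e:reg}, \eqref{e:G} and $D\rho=t$, the sum $\Lambda=\sum_a\Lambda_a$ over all $D$ mirror blocks satisfies
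\begin{equation}\label{e:Lam}
0.8U\le\Lambda\le3.2U.
\end{equation}

\emph{Step 4: the fluctuation.} We construct a nearby copy $X'_a$ of $X_a$ that is independent of $\Gamma_a$ given $\cF_j$. Let $k_\xi$ be the number of positive signs among $\epsilon_a\alpha_v(z_\ell)$, $\ell\in I_\xi$. These numbers determine $\Gamma_a$. Draw independent copies $k'_\xi$. Reverse $|k_\xi-k'_\xi|$ signs, chosen uniformly among those of the appropriate kind, so that $k'_\xi$ positive signs remain. The new signs are uniform and independent of all $k_\xi$. Define $X'_a$ with them.

Given $k_\xi,k'_\xi$, the reversed set is a uniform subset of $I_\xi$ of its size, and $\Ex_j(k_\xi-k'_\xi)^2=|I_\xi|/2$. The mean and variance of a sum sampled without replacement give
\[
\Ex_j|\hat X_a(\xi)-\hat X'_a(\xi)|^2\le\frac{2\hat\Psi_v(\xi)^2}{\kappa^2|I_\xi|}+\frac4{\sqrt{|I_\xi|}}\sum_{\ell\in I_\xi}w_\ell^2.
\]
By \eqref{e:reg}, it follows that $\Ex_j\nav{X_a-X'_a}^2\le7$.

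Write $\Gamma_aG(X_a)=Y_a+Y'_a$, with $Y_a=\Gamma_aG(X'_a)$. Given $\cF_j$ and $X'_a$, the variable $Y_a(h)$ is distributed as a weighted sum of independent signs, with variance at most $\av G(X'_a)\le1$. So $\Ex_jY_a=0$, and for $|y|\le1$,
\[
\Ex_je^{yY_a(h)}\le1+y^2\,\Ex_j\av G(X'_a)\le e^{2\rho y^2}.
\]
Adjoin the auxiliary randomness of earlier stages to $\cF_j$. Conditional independence within each stage and successive conditioning give $\Ex\exp(y\sum_aY_a(h))\le e^{2ty^2}$. Hence
\begin{equation}\label{e:tail}
\Pr\Big(\Big|\sum_aY_a(h)\Big|>\frac U{100}\Big)\le2e^{-\theta^2/80000}\le L^{-100}.
\end{equation}

Always $\|\Gamma_a\|\le m$, and $\|\Gamma_a\|\le L$ except with conditional probability $2Me^{-L^2/2}$. The bound on $G'$ then gives $\Ex_j\nav{Y'_a}^2=O(L^2/(\omega^2t))$. The centered terms are orthogonal, so
\begin{equation}\label{e:rest}
\Ex\Big\|\sum_a(Y'_a-\Ex_jY'_a)\Big\|_{\rm av}^2=O\Big(\frac{L^2D}{\omega^2t}\Big)\le Q.
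\end{equation}

\emph{Step 5: the write stage.} At its start, the real part of the field on $v$ is $-\sum_a\Lambda_a\Psi_v$ plus errors, where $\Psi_v$ is given by \eqref{e:Psi} at the stage of $a$. We list all errors that are not $o(1)$ in mean square. Mean squares are taken over the $2QM$ sites of the blocks in the batch.
\begin{itemize}
\item The two fluctuations \eqref{e:tail} and \eqref{e:rest}.
\item The field of the initial source pattern. At each site it is a weighted sum of independent signs with variance $(1+o(1))t/4$, so it obeys the bound \eqref{e:tail}.
\item The replacement of $\sigma_a$ by $G(X_a)$. By (T1) and \eqref{e:sel}, its mean square is $O(L^2B\omega D/Q)\le Q$.
\item The field of all register blocks. By (T1), its mean square is $O(L^{46}Q)$.
\item The remaining blocks, whose patterns are constant except on total mass $O(L^{22})$, and the bad source sites. Their mean square is $O(L^{24}B/Q)\le Q$.
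\end{itemize}
The vector $\bs\vartheta$ of Lemma~\ref{l:sch}(c) has mean square $O(L^4Q)$. Recall that $Q/t=L^{-100}$ and $\sqrt t=o(U)$. By Markov's inequality and a union bound over the instructions, with probability $1-o(1)$ the moduli of the errors and $\vartheta_i$ add up to at most $0.05U$, outside a fraction $O(L^{-50})$ of the sites. Discard this fraction, the bad sites, and the sites whose input $(R,q,h+e)$ is bad.

On the remaining ballast sites, $\sum_a\Lambda_a\Psi_v=O(\beta U)$. By Lemma~\ref{l:sch}(b), between one third and two thirds of the ballast is selected in this stage. Lemma~\ref{l:sch}(c) therefore forces $|\tau|\le0.06U$.

Register patterns have averages in $[0,1/16]$. At a remaining site $(R',q,h)$ that is unselected when the stage begins, $\pi_v-\sum_a\Lambda_a\Psi_v(h)$ is thus within $\Lambda/32$ of
\[
\frac U4-\frac\Lambda2\big(1-R(q,h+e)\big).
\]
By \eqref{e:Lam}, it is at least $0.15U$ if $R(q,h+e)=1$, and at most $-0.125U$ otherwise. By Lemma~\ref{l:sch}(c), the site is selected exactly in the first case. \hfill$\Box$

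\subsection{The wrong selection}
Work on the intersection of the events of probability $1-o(1)$ above. For $\xi\ne0$, the initial source pattern has Fourier coefficients $2M^{-1/2}\Theta(\xi')1_{\xi''=\xi_*}$. Its field on $R_0$ is therefore $\frac12\sqrt t\,V_0+O(1/B)$. In the first stage, the rest of the field and $\bs\vartheta$ have mean square $O(L^{46}Q)=O(L^{-54}t)$ on $\cD$. A fraction $1/2+O(1/Q)$ of $\cD$ is selected. Lemmas~\ref{l:sch}(c) and~\ref{l:half} give $\av((1-2R_0)V_0)\ge1/(2L)$, and hence
\[
\nav{Z_0-V_0}^2\le\nav{V_0}^2-\frac1{4L^2}.
\]

Now let $Z_p$ denote the number \eqref{e:grid} actually stored after round $p$. Outside their write stages, registers change only at bad sites. By Lemma~\ref{l:gate}, $Z_p$ is the rounded value of $\mathsf H_pZ_{p-1}$ outside a fraction $O(L^{-28})$ of $\cD$, and $|Z_p|\le L$ everywhere. Rounding differs by at most $L^{-4}$ from projection onto $[-L,L]$. This projection does not increase the distance to $V_p$, since $|V_p|\le L$. As $\mathsf H_p$ is orthogonal and $V_p=\mathsf H_pV_{p-1}$,
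\[
\nav{Z_p-V_p}\le\nav{Z_{p-1}-V_{p-1}}+2L^{-4}.
\]
It follows that $\nav{Z_r-V_r}\le\nav{V_r}-1/(9L^2)$. By the Cauchy--Schwarz inequality, $\av(Z_rV_r)\ge1/(10L^2)$.

By \eqref{e:grid}, some $R=R_{r,i}$ satisfies $|\av((1-2R)V_r)|\ge1/(10L^3)$. Recall that $\av V_r=o(L^{-4})$. So one of the at most two instructions that write $R$ selects a set $\mathcal S\subset\cD$ of its sites with
\[
\Big|\sum_{(q,h)\in\mathcal S}V_r(q,h)\Big|\ge\frac{|\cD|}{L^4}=\frac{QM}{16L^4}.
\]

Consider all sites selected during this instruction, including its erasing stages. By Lemma~\ref{l:sch}, up to mass $O(1)$ they consist of $\mathcal S$ and complete blocks. The sum of the columns of a complete block is orthogonal to $\g_R$, which vanishes on class $0$. By \eqref{e:g} and (T3), $\langle\g_R,\A\1_{T_k}\rangle$ therefore changes during the instruction by at least
\[
\frac{QM}{64L^4\sqrt{tm}}-O\Big(\frac{LM}{\sqrt m}\Big)\ge\frac{\sqrt Q}{64L^{54}}-O(L)>6.
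\]
Its modulus thus exceeds $3$ at the beginning or at the end of the instruction.

Advance from that time to just before the next selection of a good site. Such a selection exists, because the good source sites are still unselected. By (T3), the intervening bad sites change the inner product by $o(1)$. By (T3) and Lemma~\ref{l:max}(b), replacing $\A\1_{T_k}$ by $\rr^k$ changes it negligibly. Hence $|\langle\g_R,\rr^k\rangle|>2$, so some column outside $\Omega$ has correlation greater than $2$. The good site chosen by the restricted run has correlation $1+o(1)$. If OMP has not failed earlier, it fails at this iteration.

By Lemma~\ref{l:rare}, the failure probability is at least $\frac12\exp(-B^{21})$. Since $B\le L^{32\gamma}$, the theorem follows. \hfill$\Box$

\section{Proof of Theorem~\ref{t:H}}\label{ap:H}
Let $H=\mathbb F_2^{2r}$ with $M=|H|\in[L^{20}\sqrt m,4L^{20}\sqrt m)$, and let $\kappa=\sqrt{M/m}$. Take the character table of $\mathbb Z_4\times H\times\mathbb F_2^s$, where $4M2^s=n$. Denote the first two components of a row by $z$ and $\xi$. Multiply by $\Theta(\xi)$ every character whose $\mathbb Z_4$ factor is $(-1)^z$. The columns remain orthogonal. Scale the sampled matrix by $m^{-1/2}$.

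Give coefficient $\Theta(h)/2$ to each \emph{source column} $(-1)^z\Theta(\xi)\chi_h(\xi)$, $h\in H$. Before scaling, these terms add up to $\frac12\sqrt M(-1)^z$. Give coefficient $1$ to the \emph{test columns} $\ii^z\chi_h(\xi)$, $h\in I$, where $I\subset H$ and $|I|=2\lceil M/L^{10}\rceil$. Then $K\le2M$. Let $\g$ be the constant column, which is outside $\Omega$. For a test column $\A_h$, put
\[
V(h)=\sqrt{2m}\re\langle\g,\A_h\rangle=\sqrt{2/m}\sum_{\ell=1}^m\re(\ii^{z_\ell})\chi_h(\xi_\ell).
\]
Since $\ii^{-z}(-1)^z=\ii^z$, the source contributes exactly $\kappa V(h)/\sqrt8$ to $\re\langle\A_h,\y\rangle$.

The $V(h)$ are centered and uncorrelated, with variance one and bounded fourth moments. Squares of distinct ones have covariance $O(1/m)$. By \eqref{e:cher} and the inequalities of Hoeffding and Chebyshev, with probability $1-o(1)$ the function $V$ satisfies \eqref{e:V} and
\[
\|\E\|\le L\kappa,\quad\|\E_{I,I}\|\le\frac{2\kappa}{L^4},\quad\max_{i\in\Omega}|\langle\g,\A_i\rangle|\le\frac L{\sqrt m}.
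\]

Run OMP restricted to $\Omega$. Call $i$ bad if $\max_k|(\E\Pi'_k\x)_i|>\kappa^{3/4}$ or $\max_k|(\E\e^k)_i|>\kappa^{3/2}$, and good otherwise. By Lemma~\ref{l:max}, there are $O(L^4\kappa^{1/2}M)$ bad indices. A good unselected column has correlation $|x_i|+o(1)$ in modulus. Hence every good column selected in the first $k_0=|I|/2$ iterations is a test column. For good unselected $h\in I$ and $k\le k_0$, Lemma~\ref{l:max} gives
\[
\Big|\frac{\sqrt8}\kappa\big(|\langle\A_h,\rr^k\rangle|-1\big)-V(h)\Big|\le\vartheta(h),
\]
where $\vartheta$ does not depend on $k$ and $\nav\vartheta=O(L^{-3})$. Here part (a) is applied to $\E_{I,I}$ and, separately, to the bad source columns.

By the greedy rule, Lemma~\ref{l:half} applies with $\varsigma=1$ on $I\cap S_{k_0}$ and $\varsigma=-1$ elsewhere on $I$. So the sum of $V$ over $I\cap S_{k_0}$ is at least $|I|/(5L)$. The bad indices and $\e^k$ contribute $o(1)$ to $\langle\g,\rr^k\rangle$. Therefore
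\[
|\langle\g,\rr^0-\rr^{k_0}\rangle|\ge\frac{|I|}{5L\sqrt{2m}}-o(1)>6,
\]
and $|\langle\g,\rr^k\rangle|>3$ for $k=0$ or $k=k_0$. This modulus stays above $2$ until the next selection of a good column, whose correlation is at most $1+o(1)$. Unrestricted OMP thus leaves $\Omega$ at that iteration or earlier. \hfill$\Box$

\end{document}
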